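# Kapranov modules of Lie pairs over any ring: prime-power obstructions and a closed formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurent-Gengoux, Stiénon and Xu attached a Kapranov module to every real or complex Lie pair $(L,A)$. They later proved that it is linearizable if and only if the Atiyah class vanishes. We construct this module over an arbitrary commutative ring, assuming only that $L/A$ is projective. The linearization criterion fails in this generality, and we determine what replaces it. When the Atiyah class vanishes, the first obstruction can occur only in a prime-power arity $p^\nu$, and it has order exactly $p$. Every prime power occurs. In characteristic zero we also give a closed formula for all the brackets, without the matched-pair and flatness hypotheses of the original theorem.

## 1. Introduction

### 1.1. Known results

The main theorem of [1] extends Kapranov's construction [9]. For a pair $A\subset L$ of real or complex Lie algebroids, it says that $L/A$ is a Kapranov $A$-module, canonically up to isomorphism, and that its tensor $R_2$ represents the Atiyah class $\alpha$ of [8]. For a matched pair with a flat torsion-free connection, it also gives $R_{n+1}=\partial^\nabla R_n$.

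The strongest related results known to me are the following.

* Laurent-Gengoux, Stiénon and Xu [2] compute the $R_n$ iteratively for all pairs. They prove that the structure is linearizable if and only if $\alpha=0$.
* Bandiera, Seol, Stiénon and Xu [3] extend the construction and this criterion to dg Lie algebroids. Seol and Wang [4] give related linearization criteria. These papers, like [2], work in characteristic zero.
* Linearizability amounts to an $A$-linear splitting of the filtration of $U(L)/U(L)A$. In characteristic zero, the criterion $\alpha=0$ for such a splitting is due to Calaque, Căldăraru and Tu [5] and to Calaque [6]. Grinberg [7] and Calaque [6] also work over rings. There, [6] deduces the splitting from $\alpha=0$ under the extra hypothesis that $T(L/A)\to S(L/A)$ splits $A$-linearly.

### 1.2. Setting

Let $k$ be a commutative ring and $\mathcal O$ a commutative $k$-algebra. A **Lie pair** is a Lie–Rinehart algebra $L$ over $(k,\mathcal O)$ together with a Lie–Rinehart subalgebra $A$ such that $B=L/A$ is a projective $\mathcal O$-module. The rank may be infinite, and $A$ and $L$ need not be projective. The pairs of [1] are included, with $\mathcal O=C^\infty(M)$.

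Tensor products and Homs are over $\mathcal O$, and "$A$-linear" includes $\mathcal O$-linear. Write $q(l)=\bar l$ for the projection $L\to B$. The Bott action is $\nabla_a\bar l=\overline{[a,l]}$.

If an $L$-connection $\nabla$ on $B$ extends the Bott action and has curvature $K$, the cocycle $(a,\bar l,c)\mapsto K(a,l)c$ represents
$$\alpha\in H^1(A;\operatorname{Hom}(B\otimes B,B)).$$
A connection is **torsion-free** if $\nabla_l\bar m-\nabla_m\bar l=\overline{[l,m]}$. It then extends the Bott action. Given such a connection and a splitting $j:B\to L$, the formula
$$\nabla^L_b\,l=[jb,l]+j\nabla_l b$$
defines a covariant derivative on $L$ in the direction $jb$, which preserves $A$.

Put $S=S(B)$, $W^n=\operatorname{Hom}(S^n,B)$ and $W=\prod_{n\ge0}W^n$. Let $\operatorname{pr}:S\to S^1=B$ be the projection, and write $b_I=\prod_{i\in I}b_i$. For $X,F\in W$ with $F(1)=0$, define endomorphisms of $S$ by
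$$\widehat X(b_I)=\sum_{J\subset I}X(b_J)\,b_{I\setminus J},\qquad e^F(b_I)=\sum_{\pi}\prod_{J\in\pi}F(b_J),$$
where $\pi$ runs over the set partitions of $I$. These are the usual formulas for coderivations and coalgebra maps, written without denominators.

A **Kapranov structure** on the $A$-module $B$ consists of $\mathcal O$-linear maps $R_n:A\to W^n$, for $n\ge2$, such that
$$a\longmapsto \nabla_a-\sum_{n\ge 2}\widehat{R_n(a)}$$
is an $A$-module structure on $S$. This is the Maurer–Cartan equation of [1]. As there, it makes $\operatorname{Hom}(\Lambda^\bullet A,B)$ an $L_\infty[1]$ algebra with unary bracket $d_A$. An **isomorphism** is an intertwining map $e^F$ whose linear part $F^1$ is invertible.

Finally, let $D=U(L)/U(L)A$, with generator $\mathbf 1$ and order filtration $(D_n)$. A **retraction** is an $\mathcal O$-linear map $r:D\to B$ with $r(\mathbf 1)=0$ and $r(l\mathbf 1)=\bar l$.

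### 1.3. New results

**Theorem 1 (existence).** Let $(L,A)$ be a Lie pair over any commutative ring.

(a) Retractions exist. Each one determines a Kapranov structure on $B$ whose $R_2$ represents $\alpha$, and a filtered isomorphism from $D$ to the resulting $A$-module $S$. Any two of these structures are canonically isomorphic. Torsion-free connections exist, and for each of them the retraction can be chosen so that $R_2(a)(\bar l c)=K(a,l)c$.

(b) Suppose that $jB$ is a subalgebra and that $\nabla$ is torsion-free and flat along $jB$. Then the retraction can be chosen so that, in addition, $R_{n+1}=\partial^\nabla R_n$ for $n\ge 2$. Explicitly,
$$R_{n+1}(a)(bs)=\big(\nabla_{jb}(R_n(a))-R_n(\nabla^L_ba)\big)(s)\qquad(s\in S^n).$$

Let $\operatorname{ord}(L,A)$ be the least $n\ge2$ for which this Kapranov module is not isomorphic to one with $R_2=\dots=R_n=0$. Put $\operatorname{ord}(L,A)=\infty$ if there is no such $n$. By Lemma 8 below, the order is also the first degree in which the filtration of $D$ fails to split $A$-linearly. It is infinite exactly when the module is linearizable.

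**Theorem 2 (prime-power obstructions).** Let $n\ge3$, and suppose that a structure from Theorem 1 has $R_2=\dots=R_{n-1}=0$. Then the class $[R_n]\in H^1(A;W^n)$ vanishes if $n$ is not a prime power, and is killed by $p$ if $n=p^\nu$.

Moreover, every Lie pair satisfies exactly one of the following.

1. $\alpha\neq0$ and $\operatorname{ord}(L,A)=2$.
2. $\alpha=0$ and the Kapranov module is linearizable.
3. $\alpha=0$ and $\operatorname{ord}(L,A)=p^\nu$, for a prime $p$ that is not invertible in $\mathcal O$. The obstruction $[R_{p^\nu}]$ then has order exactly $p$.

**Theorem 3 (sharpness).** For every nonzero commutative ring $k$, the set of orders of Lie pairs over $k$ is exactly
$$\{2,\infty\}\ \cup\ \{p^\nu:\ p\text{ prime},\ p\notin k^\times,\ \nu\ge1\}.$$
Each value is attained by a pair of Lie algebras that are free of finite rank over $k$. Each $p^\nu$ in the second set is attained with $\alpha=0$.

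When $\mathbb Q\subset k$, Theorem 2 recovers the criterion of [2, 5]. Over a field of characteristic $p$ the possible orders are $2,p,p^2,\dots,\infty$. So that criterion fails there, and no test in boundedly many arities can replace it.

For example, apply Theorem 2 to the diagonal pair $(\mathfrak g\oplus\mathfrak g,\mathfrak g)$ over a field of characteristic $p$. It shows that the PBW filtration of $U(\mathfrak g)$ either splits for the adjoint action or first fails to split in a degree $p^\nu$.

The last theorem applies in particular to the real and complex pairs of [1]. Assume that $\mathbb Q\subset k$ and that $B$ is finitely generated, and fix a splitting $j$ and a torsion-free $\nabla$. Put $M[[y]]=\prod_m S^m(B^*)\otimes M$, and let $y=\sum y^i\otimes e_i\in B^*\otimes B$ be the identity tensor.

Define $\mathsf K\in\operatorname{Hom}(L,B)[[y]]$ by $\mathsf K(l)=K(jy,l)y$. Let $\mathsf d=\sum y^i\nabla_{je_i}$ be the symmetrized covariant derivative, formed with $\nabla$ on $B$ and $\nabla^L$ on $L$. On $\operatorname{Hom}(L,B)[[y]]\oplus\operatorname{End}(B)[[y]]$ define the linear operator
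$$\mathcal J(Q,P)=(\mathsf dQ+P\mathsf K,\ \ \mathsf dP+Qj).$$

**Theorem 4 (closed formula).** Let $(Q,P)=\exp(\mathcal J)(q,0)$. Then $P$ is invertible, and the Kapranov structure attached to $(\nabla,j)$ by the PBW map of [1] is given by
$$\sum_{n\ge2}\frac1{n!}R_n(a)(y^n)=-P^{-1}Q(a).$$

Assuming $\nabla$ torsion-free loses nothing here. The PBW map involves only the terms $\nabla_{jb}b$, and these do not change when half the torsion is subtracted from $\nabla$.

**Origins of the methods.** Section 2 uses Fedosov's iteration, applied to Lie pairs in [10], with an integral Koszul homotopy. Passing from a retraction to a coalgebra isomorphism is an idea of Mil'ner and Friedlander–Parshall [11] for enveloping algebras. The flat case is related to the Oudom–Guin construction [13]. Induced modules are used for the splitting problem in [5, 6], and the gcd of binomial coefficients plays the role it has in Lazard's work [12]. Section 4 uses a variant of the Magnus embedding. Section 5 is an algebraic form of the description of Jacobi fields by the geodesic spray; see [14].

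## 2. Proof of Theorem 1

### 2.1. Formal connections

Since $B$ is projective, it has an $L$-connection $\nabla$. Extend $\nabla$ to $S$ by derivations, and put $\nabla_lX=\nabla_l\circ X-X\circ\nabla_l$ for $X\in W$. Expanding the definitions gives
$$\operatorname{pr}\widehat X=X,\qquad[\nabla_l,\widehat X]=\widehat{\nabla_lX},\qquad[\widehat X,\widehat Y]=(X\widehat Y-Y\widehat X)^{\wedge}.$$

A **formal connection** is a family of operators $\theta_l=\nabla_l+\widehat{X_l}$ on $S$. Here $\nabla$ is an $L$-connection on $B$, and $X:L\to W$ is $\mathcal O$-linear with $X_l(1)=\bar l$. The curvature $\Omega(l,m)=[\theta_l,\theta_m]-\theta_{[l,m]}$ is alternating and $\mathcal O$-bilinear. It equals $\widehat{\omega(l,m)}$, where
$$\omega(l,m)=K(l,m)+\nabla_lX_m-\nabla_mX_l-X_{[l,m]}+X_l\widehat{X_m}-X_m\widehat{X_l}.\tag{1}$$
Superscripts on $X$ and $\omega$ denote components in $W^n$.

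**Proposition 5.** Flat formal connections exist. If $\nabla$ is torsion-free, there is one with this $\nabla$ and with $X^1=0$.

*Proof.* Consider the Koszul complex $\Lambda^\bullet L\otimes S$, with differential
$$\partial(l_1\wedge\dots\wedge l_t\otimes s)=\sum_i(-1)^{i-1}\,l_1\wedge\dots\wedge l_{i-1}\wedge l_{i+1}\wedge\dots\wedge l_t\otimes\bar l_is.$$
A splitting $L=A\oplus B$ identifies it with $\Lambda A\otimes(\Lambda B\otimes S)$.

In each positive total degree, $\Lambda B\otimes S$ is exact. This is the usual Koszul resolution when $B$ is free of finite rank, and the general case follows by direct limits and retracts. A bounded exact complex of projectives is contractible. So there are $\mathcal O$-linear maps $h:\Lambda^tL\otimes S^n\to\Lambda^{t+1}L\otimes S^{n-1}$ with
$$\partial h+h\partial=1-\Pi,$$
where $\Pi$ is the projection onto $\Lambda A\otimes S^0$.

Start with any $\nabla$ and with $X_l=\bar l\in W^0$. Suppose inductively that $\omega^i=0$ for $i<n$, and view $\omega^n$ as a map $\Lambda^2L\otimes S^n\to B$. The Jacobi identity gives
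$$\sum_{\rm cyc}\big([\theta_{l_1},\Omega(l_2,l_3)]-\Omega([l_1,l_2],l_3)\big)=0.$$
Apply this to $s\in S^{n-1}$. Since $\Omega$ kills $S^{\le n-1}$, we get $\sum_{\rm cyc}\omega^n(l_2,l_3)(\bar l_1s)=0$. That is, $\omega^n\partial=0$; this condition is vacuous for $n=0$.

We also have $\omega^n\Pi=0$. This is automatic for $n>0$, and for $n=0$ it holds because $[A,A]\subset A$. Hence $\omega^n=Y\partial$, where $Y=\omega^nh:L\otimes S^{n+1}\to B$.

Replace $X$ by $X+Y$. By (1), this leaves $\omega^i$ unchanged for $i<n$. It changes $\omega^n(l,m)(s)$ by
$$Y_l(\bar ms)-Y_m(\bar ls)=-Y\partial(l\wedge m\otimes s),$$
so the new $\omega^n$ is zero.

Step $n$ changes only $X^{n+1}$, so the process defines a flat formal connection. The initial $\omega^0$ is the torsion of $\nabla$. If the torsion vanishes, then $X^1=0$. ∎

We normalize a flat $\theta$ by absorbing $X^1$ into $\nabla$. Then $\omega^0=0$ says that $\nabla$ is torsion-free. Since $X_a(1)=0$ for $a\in A$, the restriction $\theta|_A$ is a Kapranov structure, with
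$$R_n(a)=-X_a^n .$$
The equation $\omega^1(a,l)=0$ reads
$$R_2(a)(\bar lc)=K(a,l)c.\tag{2}$$

### 2.2. Induced modules

For an $A$-module $E$, put $\operatorname{Ind}E=U(L)\otimes_{U(A)}E$. Filter it by the $\mathcal O$-spans of the elements $l_1\cdots l_m\otimes e$ with $m\le i$. In particular $\operatorname{Ind}\mathcal O=D$.

**Lemma 6.** Suppose that the $\mathcal O$-module $S\otimes E$ has an $L$-module structure such that
$$a(1\otimes e)=1\otimes ae,\qquad l(s\otimes e)-\bar ls\otimes e\in S^{\le i}\otimes E$$
for all $a\in A$, $l\in L$, $s\in S^i$ and $e\in E$. Then $u\otimes e\mapsto u(1\otimes e)$ is an isomorphism of filtered $L$-modules $\operatorname{Ind}E\to S\otimes E$.

*Proof.* The map is well defined and filtered. Modulo lower filtration, $l_1\cdots l_i\otimes e$ is $\mathcal O$-multilinear and symmetric in the $l$'s. It vanishes if some factor lies in $A$, because that factor can be moved to the right and applied to $e$.

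We thus obtain a surjection $S^i\otimes E\to\operatorname{gr}_i\operatorname{Ind}E$. Its composite with the associated graded of our map is the identity. So both are isomorphisms. ∎

Taking $E=\mathcal O$, each flat formal connection $\theta$ gives a filtered $L$-linear isomorphism $\sigma_\theta:D\to(S,\theta)$ with $\sigma_\theta(\mathbf 1)=1$. The map $r_\theta=\operatorname{pr}\sigma_\theta$ is a retraction.

### 2.3. Canonicity

Let $(l_i)_{i\in I}$ be a finite ordered family in $L$. For $J\subset I$, let $l_J\in U(L)$ be the ordered product. For a retraction $r$, put
$$\Sigma_r(I)=\sum_{\pi}\prod_{J\in\pi}r(l_J\mathbf 1),$$
where $\pi$ runs over the partitions of $I$.

**Proposition 7.** The map $\theta\mapsto r_\theta$ is a bijection from flat formal connections to retractions. Moreover,
$$\sigma_\theta(l_I\mathbf 1)=\Sigma_{r_\theta}(I),\tag{3}$$
and $\sigma_{\theta'}\sigma_\theta^{-1}=e^F$ with $F=r_{\theta'}\sigma_\theta^{-1}$.

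*Proof.* Any formal connection, flat or not, satisfies $\theta_l(b_I)=\sum_J\operatorname{pr}\theta_l(b_J)\,b_{I\setminus J}$. Apply this to $\Sigma_r(I)$, and group the terms by the union $H$ of the selected blocks:
$$\theta_l\Sigma_r(I)=\sum_{H\subset I}\operatorname{pr}\theta_l\big(\Sigma_r(H)\big)\,\Sigma_r(I\setminus H).\tag{4}$$
Now adjoin a new first index $0$, with $l_0=l$. Singling out the block containing $0$ gives
$$\Sigma_r(\{0\}\sqcup I)=\sum_{H\subset I}r(l\,l_H\mathbf 1)\,\Sigma_r(I\setminus H).\tag{5}$$
For flat $\theta$, (4) and (5) prove (3) by induction on $|I|$. So $r_\theta$ determines $\sigma_\theta$, and hence $\theta$.

Next fix a flat $\theta$ and any retraction $r'$. The map $F=r'\sigma_\theta^{-1}$ has $F^0=0$ and $F^1=\mathrm{id}$. So $\sigma'=e^F\sigma_\theta$ is a filtered isomorphism with $\operatorname{pr}\sigma'=r'$. Regrouping partitions of partitions gives
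$$\sigma'(l_I\mathbf 1)=\sum_\pi\prod_{H\in\pi}F\big(\Sigma_{r_\theta}(H)\big)=\Sigma_{r'}(I).$$

Put $X'_l=r'\circ l\circ\sigma'^{-1}-\operatorname{pr}\nabla_l$. The Leibniz terms cancel, so $X'_l\in W$. It is $\mathcal O$-linear in $l$, and $X'_l(1)=\bar l$. The formal connection $\theta'_l=\nabla_l+\widehat{X'_l}$ satisfies $\operatorname{pr}\theta'_l=r'\circ l\circ\sigma'^{-1}$.

By (4) and (5), $\theta'_l\sigma'(u)=\sigma'(lu)$ for $u=l_I\mathbf 1$. By the Leibniz rule this holds for all $u\in D$. Hence $\theta'$ is flat, $\sigma_{\theta'}=\sigma'$ and $r_{\theta'}=r'$. ∎

Propositions 5 and 7 and equation (2) prove Theorem 1(a).

*Proof of Theorem 1(b).* Regard $b\in B$ as an element of $W^0$. By (1), $\theta^0_{jb}=\nabla_{jb}+\widehat b$ is a flat formal connection for the pair $(jB,0)$. It gives an isomorphism $\sigma^0:U(jB)\to S$.

The natural map $U(jB)\to D$ is an isomorphism, because on associated graded modules it is the identity of $S$. So $\operatorname{pr}\sigma^0$ is a retraction of $D$. Let $\theta$ be the corresponding flat formal connection. By (3), $\sigma_\theta=\sigma^0$, and so $\theta_{jb}=\theta^0_{jb}$.

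Thus the normalized connection of $\theta$ is $\nabla$, and $X_{jb}=b$. For $n\ge2$, the equation $\omega^n(a,jb)=0$ becomes
$$X_a^{n+1}(bs)=\big(\nabla_{jb}X^n_a+X^n_{[a,jb]}\big)(s).$$
Since $X^n$ vanishes on $jB$, we have $X^n_{[a,jb]}=-X^n_{\nabla^L_ba}$. This gives the stated formula. ∎

## 3. Proof of Theorem 2

**Lemma 8.** For $1\le n\le\infty$, the following are equivalent, where $D_\infty=D$.

1. The Kapranov module is isomorphic to one with $R_m=0$ for all $m\le n$.
2. For each integer $1\le m\le n$, the submodule $D_{m-1}\subset D_m$ has a complementary $A$-submodule.
3. Some retraction is $A$-linear on $D_n$.
4. Some flat formal connection has $R_m=0$ for all $m\le n$.

*Proof.* (1)⇒(2): isomorphisms of Kapranov modules are isomorphisms of filtered $A$-modules.

(2)⇒(3): we have $D_1=\mathcal O\oplus B$ as $A$-modules. Let $r$ be the projection to $B$ on $D_1$ and zero on the complements, and extend it $\mathcal O$-linearly to $D$.

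(3)⇒(4): the corresponding $\theta$ satisfies $\operatorname{pr}\theta_a=\nabla_a\operatorname{pr}$ on $S^{\le n}$, so $X_a$ vanishes there.

(4)⇒(1) is clear. ∎

Now let $\theta$ be flat with $R_m=0$ for $m<n$. By (1), $R_n$ is a cocycle. If $R_n=d_AG$ with $G\in W^n$, then $(\operatorname{pr}-G)\sigma_\theta$ is a retraction that is $A$-linear on $D_n$. Hence
$$[R_n]=0\ \Longrightarrow\ \operatorname{ord}(L,A)>n.\tag{6}$$

The next proposition is the key step. It uses the action of all of $L$, and not only that of $A$.

**Proposition 9.** Let $\theta$ be flat with $R_m=0$ for $m<n$. Let $1\le i\le n-2$ and $t=n-i$, and let $\mu:S^i\otimes S^t\to S^n$ be multiplication. Then $R_n\circ\mu=d_A\gamma$ for some $\gamma\in\operatorname{Hom}(S^i\otimes S^t,B)$.

*Proof.* **Step 1: the tangent lift.** Put $\widetilde B=B\oplus\varepsilon B$, with $\varepsilon^2=0$. Extend $\nabla$ by $\nabla_l(\varepsilon b)=\varepsilon\nabla_lb$. For $X\in W$, let $\widetilde X:S_{\mathcal O}(\widetilde B)\to\widetilde B$ be obtained by extending each component of $X$ to an $\mathcal O[\varepsilon]$-multilinear map.

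This extension commutes with $\nabla_l$ and with the operation $(X,Y)\mapsto X\widehat Y$. Indeed, in each case both sides are $\mathcal O[\varepsilon]$-multilinear and agree on arguments in $B$. By (1), the operators
$$\widetilde\theta_l=\nabla_l+(\widetilde{X_l})^{\wedge}$$
therefore define an $L$-module structure on $S_{\mathcal O}(\widetilde B)=S\otimes S$. The second tensor factor is $S(\varepsilon B)$.

The map $\widetilde X$ kills monomials with two or more factors in $\varepsilon B$. It sends monomials with one such factor to $\varepsilon B$, and monomials with none to $B$. So $\widetilde\theta$ preserves the degree in $\varepsilon B$, and $S\otimes S^t$ is an $L$-submodule.

**Step 2: the action of $A$ in low degree.** Because at most one factor from $\varepsilon B$ can be used, only the components $X^m_l$ with $m\le i+1$ contribute on $S^{\le i}\otimes S^t$. For $l=a\in A$ these components vanish, since $i+1\le n-1$. Thus
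$$\widetilde\theta_a=\nabla_a\quad\text{on }S^{\le i}\otimes S^t.\tag{7}$$
In particular the first hypothesis of Lemma 6 holds for $E=S^t$ with its Bott action. The second holds because only $X_l^0=\bar l$ raises the degree. Hence $S\otimes S^t\cong\operatorname{Ind}S^t$.

**Step 3: lifting the multiplication.** Since $t\le n-1$, the inclusion $(S^t,\nabla)\to(S,\theta)$ is $A$-linear. By Step 2 it extends to an $L$-linear map $\psi:S\otimes S^t\to S$ with $\psi(1\otimes s')=s'$.

Using $\psi\widetilde\theta_l=\theta_l\psi$ and induction on $m$, we get
$$\psi(s\otimes s')-ss'\in S^{\le m+t-1}\qquad(s\in S^m,\ s'\in S^t).$$
Let $\gamma$ be the restriction of $\operatorname{pr}\psi$ to $S^i\otimes S^t$. For $w\in S^i\otimes S^t$, the element $\psi(w)$ lies in $S^{\le n}$ and has top component $\mu(w)$. By (7),
$$\gamma(\nabla_aw)=\operatorname{pr}\theta_a\psi(w)=\nabla_a\gamma(w)-R_n(a)(\mu w).$$
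This says that $d_A\gamma=R_n\circ\mu$. ∎

*Proof of Theorem 2.* The component $\Delta_i:S^n\to S^i\otimes S^{n-i}$ of the shuffle coproduct commutes with the Bott action, and $\mu\Delta_i=\binom ni\,\mathrm{id}$. So Proposition 9 gives
$$\binom ni[R_n]=0\qquad(1\le i\le n-2).$$
Since $n\ge3$ and $\binom n{n-1}=\binom n1$, the class $[R_n]$ is killed by $g_n=\gcd_{0<i<n}\binom ni$.

Classically, $g_n=p$ if $n=p^\nu$, and $g_n=1$ otherwise. To see this, note that $g_n$ divides $n$. If $n=p^\nu m$ with $m>1$ prime to $p$, then $\binom n{p^\nu}\equiv m\not\equiv0\pmod p$. If $n=p^\nu$, then $p$ divides all the coefficients, while $p^2\nmid\binom n{p^{\nu-1}}$. This proves the first assertion.

If $\operatorname{ord}(L,A)>2$, then Lemma 8 and (2) give $\alpha=0$. So $\alpha\ne0$ forces case 1.

Suppose that $\alpha=0$ and that $n=\operatorname{ord}(L,A)$ is finite. By Lemma 8 we can choose $\theta$ with $R_m=0$ for $m<n$. Then $[R_n]\ne0$ by (6).

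* If $n\ge3$, the first assertion shows that $n=p^\nu$ and $p[R_n]=0$.
* If $n=2$, then $[R_2\circ\mu]=\alpha=0$, and composing with $\Delta_1$ gives $2[R_2]=0$.

In both cases the prime cannot be invertible in $\mathcal O$, because it would then act invertibly on the cochain complex. ∎

## 4. Proof of Theorem 3

Theorem 2 shows that no other orders occur. We realize the listed ones with $\mathcal O=k$. An abelian $L$ gives order $\infty$.

For order $2$, let $L$ have basis $f,h,e$, with $[f,h]=f$, $[f,e]=h$ and $[h,e]=e$. Let $A=\langle h,e\rangle$. Then $e$ acts by zero on $\operatorname{gr}D=S(B)$, whereas $e\cdot f^2\mathbf 1=f\mathbf 1\neq0$. So the filtration of $D_2$ does not split.

Now let $n=p^\nu$ with $p\notin k^\times$.

**The pair.** Let $V=k^n$, with basis $x_1,\dots,x_n$, and let $A=\mathfrak{gl}(V)$. Put
$$T=S(V)/S^{>n}(V),\qquad E=\bigoplus_{t=1}^{n-1}\ \bigoplus_{i=0}^{n-t}S^iV\otimes S^tV .$$
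Let the abelian Lie algebra $V$ act on $E$ by multiplication in the first factor, with terms of total degree greater than $n$ set to zero. The multiplication map $\mu:E\to T$ commutes with the actions of $A$ and $V$.

The bracket of $V\ltimes E$ is $[(v,e),(v',e')]=(0,ve'-v'e)$. Define
$$\mathfrak n=\{(v,e)\in V\ltimes E:\ \mu(e)=v\}.$$
This is an $A$-stable subalgebra, since $\mu(ve'-v'e)=vv'-v'v=0$ for elements of $\mathfrak n$.

As an $A$-module, $\mathfrak n=\iota(V)\oplus\ker\mu$, where $\iota(v)=(v,1\otimes v)$. It is free of finite rank over $k$, because $\mu$ sends basis monomials to basis monomials.

Put $L=A\ltimes\mathfrak n$. Then $B=\mathfrak n$, and $D=U(\mathfrak n)$ with $A$ acting by derivations. The Bott action extends to a representation of $L$ through $L\to A$, so $\alpha=0$.

**Two equivariant maps.** Let $\tau:U(\mathfrak n)\to T$ be the algebra map induced by $(v,e)\mapsto v$. Write $\tau_m$ for its component in $S^mV$, and note that $\tau_n$ vanishes on $D_{n-1}$.

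The formula $(v,e)\cdot(c,e')=(0,ce+ve')$ makes $k\oplus E$ an $\mathfrak n$-module. Let $\kappa(u)$ be the $E$-component of $u\cdot(1,0)$. Then $\kappa(1)=0$ and
$$\kappa\big((v_1,e_1)\cdots(v_m,e_m)\big)=v_1\cdots v_{m-1}e_m .$$
Both $\tau$ and $\kappa$ are $A$-linear, and $\mu\kappa=\tau_1+\dots+\tau_n$.

**The order is at least $n$.** For $u\in D_{n-1}$, put
$$r(u)=\Big(\tau_1u,\ \ \kappa u-\sum_{t=2}^{n-1}1\otimes\tau_tu\Big).$$
Since $\tau_nu=0$, applying $\mu$ to the second component gives $\tau_1u$. So $r(u)\in\mathfrak n$.

The map $r$ is $A$-linear, kills $1$, and is the identity on $\mathfrak n$. Extend it $k$-linearly to $D$. Lemma 8 then gives $\operatorname{ord}(L,A)\ge n$.

**The order is at most $n$.** Otherwise $D_n\to S^n\mathfrak n$ has an $A$-linear section $\beta$. Let $\phi$ be the component of $\kappa\circ\beta\circ S^n(\iota)$ of total degree $n$. It is an $A$-linear map
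$$\phi:S^nV\longrightarrow\bigoplus_{0<i<n}S^iV\otimes S^{n-i}V,\qquad \mu\phi=\tau_n\,\beta\,S^n(\iota)=\mathrm{id}.$$
Since $p$ is not a unit, $k$ has a residue field of characteristic $p$. Tensor with this field.

Let $E_{uv}\in A$ denote the matrix units. Each $E_{uu}$ acts on $x=x_1\cdots x_n$, and hence on $\phi(x)$, with eigenvalue $1$. So in every monomial tensor occurring in $\phi(x)$, each variable has total exponent congruent to $1$ modulo $p$. These $n$ exponents sum to $n$, so they all equal $1$. Thus
$$\phi(x)=\sum_{0<|J|<n}c_J\,x_J\otimes x_{J^c}.$$

For $u\ne v$, the operator $E_{uv}E_{vu}-1\in U(A)$ acts on multilinear tensors by exchanging $x_u$ and $x_v$. It fixes $x$, and therefore fixes $\phi(x)$. Hence $c_J=c_{|J|}$ depends only on $|J|$. Applying $\mu$ gives
$$1=\sum_{0<i<n}c_i\binom{p^\nu}{i}=0,$$
a contradiction. Therefore $\operatorname{ord}(L,A)=p^\nu$. ∎

## 5. Proof of Theorem 4

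Identify $X\in W$ with $X(y)=\sum_m X^m(y^m)/m!\in B[[y]]$. Then $X\widehat Y$ is the directional derivative $\partial_YX$.

Write $\mathcal J^m(q,0)=(Q_m,P_m)$. The term $Q_m$ is homogeneous of degree $m$ in $y$, and $P_m$ is homogeneous of degree $m-1$. Torsion-freeness says that $\mathsf dq=0$. Hence
$$(Q_1,P_1)=(0,\mathrm{id}),\qquad(Q_2,P_2)=(\mathsf K,0),\qquad(Q_3,P_3)=(\mathsf{dK},\mathsf Kj).$$
So $P=\mathrm{id}+O(y^2)$ is invertible, and $X=P^{-1}Q$ satisfies $X_l^0=\bar l$ and $X^1_l=0$. We show that $\theta_l=\nabla_l+\widehat{X_l}$ is flat, and that $\sigma_\theta^{-1}$ is the PBW map of [1].

**The pull-back algebroid.** Consider the standard pull-back of $L$ to the total space of $B$ (cf. [15]). Its elements are the pairs $(\lambda,u)$, with $\lambda\in S(B^*)\otimes L$ and $u\in\operatorname{Der}_kS(B^*)$, such that $u|_{\mathcal O}$ is the anchor of $\lambda$.

Put $l^h=(l,\nabla_l)$ and $b^v=(0,\partial_b)$. The completion of the pull-back is the Lie–Rinehart algebra $\mathfrak L=L[[y]]^h\oplus B[[y]]^v$ over $\mathcal O[[y]]$, with brackets
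$$[l^h,m^h]=[l,m]^h-(K(l,m)y)^v,\qquad[l^h,b^v]=(\nabla_lb)^v,\qquad[b^v,c^v]=0.$$
Comparing with (1) gives
$$[\,l^h-X_l^v,\ m^h-X_m^v\,]=[l,m]^h-X_{[l,m]}^v-\omega(l,m)^v.\tag{8}$$

Let $\xi=\sum y^i(je_i)^h$ be the geodesic spray. The identity tensor is parallel, so $\sum\nabla_ly^i\otimes e_i=-\sum y^i\otimes\nabla_le_i$. It follows that
$$[\xi,l^h]=\sum_i y^i(\nabla^L_{e_i}l)^h-\mathsf K(l)^v,\qquad[\xi,b^v]=\sum_i y^i(\nabla_{je_i}b)^v-(jb)^h.\tag{9}$$
Give $y^i$, $l^h$ and $b^v$ the weights $1$, $0$ and $-1$. Then $\operatorname{ad}\xi$ raises weight by one. So $\exp(\operatorname{ad}\xi)$ converges and is a Lie algebra automorphism of $\mathfrak L$.

**Flatness.** Regard an element of $\operatorname{Hom}(L,B)[[y]]\oplus\operatorname{End}(B)[[y]]$ as a continuous $\mathcal O[[y]]$-linear map $\zeta:\mathfrak L\to B[[y]]$. Its two components are its values on the $l^h$ and on the $b^v$. Then (9) says precisely that
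$$\mathcal J\zeta=\mathsf d\circ\zeta-\zeta\circ\operatorname{ad}\xi .$$
With $\eta_0=(q,0)$ and $\eta=(Q,P)$, we obtain
$$\eta=\exp(\mathsf d)\circ\eta_0\circ\exp(-\operatorname{ad}\xi).\tag{10}$$

The kernel of $\eta_0$ is $A[[y]]^h\oplus B[[y]]^v$, which is a subalgebra because $A$ is one. So $\ker\eta=\exp(\operatorname{ad}\xi)(\ker\eta_0)$ is also a subalgebra. By the definition of $X$, it contains every $l^h-X_l^v$. Applying $\eta$ to (8) gives $P\,\omega(l,m)=0$. Hence $\theta$ is flat.

**Comparison with the PBW map.** We have $[\xi,y^v]=-\xi$, $\eta_0(\xi)=y$ and $\mathsf dy=0$. By (10), $\eta(\xi)=y=\eta(y^v)$. Thus $X_{jy}(y)=y$, which means that $X^m_{jb}(b^m)=0$ for all $m\ge1$ and $b\in B$.

Consequently $\theta_{jb}(b^m)=b^{m+1}+\nabla_{jb}(b^m)$, and so
$$\sigma_\theta^{-1}(b^{m+1})=jb\cdot\sigma_\theta^{-1}(b^m)-\sigma_\theta^{-1}\big(\nabla_{jb}(b^m)\big),\qquad\sigma_\theta^{-1}(1)=\mathbf 1.$$
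This is the recursion satisfied by the PBW map of [1, §2]. It determines that map, because the powers $b^m$ span $S^m$ when $\mathbb Q\subset k$.

The Kapranov structure of [1] is the $A$-action on $D$ transported by the PBW map. It is therefore $\theta|_A$, and $R=-X|_A=-P^{-1}Q|_A$. ∎

The first terms are
$$R_2(a)(y^2)=-\mathsf K(a),\qquad R_3(a)(y^3)=-(\mathsf{dK})(a),\qquad R_4(a)(y^4)=(\mathsf Kj\mathsf K-\mathsf d^2\mathsf K)(a).$$
Under the hypotheses of Theorem 1(b), we have $\mathsf dj=0$ and $\mathsf Kj=0$. Then $P=\mathrm{id}$ and $R_n(a)(y^n)=-(\mathsf d^{\,n-2}\mathsf K)(a)$, which is the formula of [1].
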